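# A short proof of the correspondence between $q$-opers and Bethe Ansatz solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Koroteev, Sage and Zeitlin proved that nondegenerate $Z$-twisted Miura–Plücker $(G,q)$-opers correspond bijectively to nondegenerate solutions of the $QQ$-system and of the Bethe Ansatz equations. We give a short proof for every simple simply connected $G$ and every Coxeter element. One chain of flags replaces the structure theory of Miura $q$-opers, and a codimension count replaces the partial-fraction construction. We also identify a condition on the zeros that the original proof uses implicitly, and show that it cannot be dropped.

## 1. The theorem

Statement numbers in [FKSZ] refer to its 2020 arXiv text.

### Notation

Let $q\in\mathbb C^\times$ not be a root of unity. Put $K=\mathbb C(z)$ and $f^\sigma(z)=f(qz)$. The $\sigma$-invariant elements of $K$ are the constants.

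Fix a simple simply connected complex group of rank $r$. Write $G,B_\pm,N_\pm,H$ for the $K$-points of the group, of two opposite Borel subgroups, of their unipotent radicals, and of their common torus. Number the simple roots so that the chosen Coxeter element is $c=s_1\cdots s_r$. Let $a_{ji}=\langle\alpha_i,\check\alpha_j\rangle$. Let $e_i,f_i$ be Chevalley generators, and $\varphi_i:SL_2(K)\to G$ the corresponding homomorphisms. For $t\in(K^\times)^r$ put
$$t_{<i}=\prod_{j<i}t_j^{-a_{ji}},\qquad t_{>i}=\prod_{j>i}t_j^{-a_{ji}}.$$

Fix nonzero polynomials $\Lambda_1,\dots,\Lambda_r$ and a twist $Z=\prod_i\zeta_i^{\check\alpha_i}$ with $\zeta_i\in\mathbb C^\times$. Put $\tilde\xi_i=\zeta_i/\zeta_{>i}$ and $\xi_i=\zeta_{<i}/\zeta_i$. As in [FKSZ], assume that
$$\tilde\xi_i/\xi_i=\prod_j\zeta_j^{a_{ji}}\notin q^{\mathbb Z}\qquad\text{for all } i.$$

### The equations

Let $y=(y_1,\dots,y_r)$ be a tuple of monic polynomials, and put $F_i=\Lambda_i\,y_{<i}\,y_{>i}^\sigma$. The **$QQ$-system** for the polynomials $y_i=Q^i_+$ and $u_i=Q^i_-$ is
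$$\tilde\xi_i\,y_i^\sigma u_i-\xi_i\,y_iu_i^\sigma=F_i,\qquad i=1,\dots,r.\tag{QQ}$$
The **Bethe Ansatz equations** are
$$\frac{\tilde\xi_i}{\xi_i}\,\frac{y_i(qx)}{y_i(x/q)}=-\frac{F_i(x)}{F_i(x/q)}\qquad\text{for each } i\text{ and each zero } x\text{ of } y_i.\tag{BA}$$

Two numbers are *$q$-distinct* if they lie in different $q^{\mathbb Z}$-orbits. The tuple $y$ is **nondegenerate** if its zeros are nonzero and the following conditions hold.

- **(N1)** Whenever $a_{ik}\ne0$, the zeros of $y_i$ are $q$-distinct from those of $\Lambda_k$, and from those of every $y_j$ with $j\neq i$ and $a_{jk}\neq0$.
- **(N2)** The zeros of each $y_i$, listed with multiplicity, are $q$-distinct from each other.

A solution of (QQ) or (BA) is nondegenerate if $y$ is.

In [FKSZ] the zeros are required to be "$q$-distinct from each other", but the condition is indexed by pairs $i\ne j$. It must be understood to include (N2), since otherwise the theorem is false already for $SL_2$. Section 3 shows this, and proves the parts that remain true without (N2).

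### The opers

Put
$$\dot s_i=\varphi_i\begin{pmatrix}0&\Lambda_i\\-\Lambda_i^{-1}&0\end{pmatrix}.$$
This is the element written $\Lambda_i^{\check\alpha_i}s_i$ in [FKSZ]. In a rational trivialization of its $B_-$-reduction, a **Miura $(G,q)$-oper with regular singularities determined by the $\Lambda_i$** is a pair $(A,pB_+)$ with $p\in G$ and
$$A\in N_-\dot s_1\cdots\dot s_rN_-,\qquad ApB_+=p^\sigma B_+.$$
Here $A$ is the $q$-connection and $pB_+$ is the reduction that it preserves. Pairs are taken modulo the gauge transformations
$$(A,pB_+)\mapsto(n^\sigma An^{-1},\,npB_+),\qquad n\in N_-.$$
We call these classes simply *Miura opers*. By Lemma 1 below, each has a unique representative of the form $(A,B_+)$. The next definition refers to this representative.

Let $\nu_i$ be a highest vector of the representation with fundamental highest weight $\omega_i$. The plane $E_i$ with basis $\nu_i,f_i\nu_i$ is $B_+$-stable. A Miura oper is **$Z$-twisted Miura–Plücker** if some $v\in B_+$ satisfies
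$$A|_{E_i}=(v^\sigma Zv^{-1})|_{E_i}\qquad\text{for all } i.\tag{MP}$$
It is **nondegenerate** if $v$ can be chosen in $\prod_iy_i^{\check\alpha_i}\cdot N_+$ with $y$ a nondegenerate tuple.

**Theorem** ([FKSZ, Theorems 6.1 and 6.4]). *Passing to the tuple $y$ gives bijections between:*

1. *nondegenerate $Z$-twisted Miura–Plücker $(G,q)$-opers with regular singularities determined by the $\Lambda_i$;*
2. *nondegenerate polynomial solutions of* (QQ);
3. *nondegenerate solutions of* (BA).

### Previous work and what is new

For additive shifts, Mukhin and Varchenko related Bethe equations to discrete Wronskian equations by partial fractions [MV1, §2]. They attached difference operators to the solutions in [MV2]. Koroteev, Sage and Zeitlin proved the $q$-oper correspondence for $SL_n$ [KSZ]. The general theorem is due to [FKSZ]. Later accounts [KZ, Z] quote it from there, and I know of no other proof for general $G$.

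What is new here is the proof.

- **The normal form.** The original argument proves a reordering lemma for $N_-$ and iterates it to obtain a factorization theorem. It then uses a separate analysis of $wB_+w^{-1}$ to prove that the two reductions are in generic position [FKSZ, 2.3–2.7]. Lemma 1 reads off both the generic position and the factorization from one chain of $r+1$ flags.
- **From (BA) to (QQ).** The original argument constructs $Q^i_-$ from two partial-fraction expansions, two families of residue identities, and equations for the polynomial part. Lemma 3 only compares the codimensions of two nested subspaces. This also handles multiple zeros.
- **From opers to (QQ).** The $2\times2$ computation in Lemma 2 is that of [FKSZ], but the auxiliary $SL_2$-opers and their changes of gauge are not needed. We also prove that $u_i$ is a polynomial. The corresponding step, $y_i=Q^i_+$, is asserted there without an argument, and it can fail without (N2).

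The idea behind Lemma 1 comes from Deligne–Lusztig theory, with $\sigma$ in place of Frobenius. Lusztig showed that the Coxeter variety lies in the open Schubert cell [L, §2], and following relative positions along a reduced word is Deodhar's method [D]. Writing Bethe equations as a divisibility condition goes back to Baxter's $TQ$-relation.

## 2. The proof

We use two textbook facts about split groups over a field [B, §§14, 21].

**Bruhat decomposition.** We have $G=\bigsqcup_wN_-wB_+$, with $w$ running over the Weyl group. Write $\operatorname{pos}(p)=w$ for $p\in N_-wB_+$. Then $\operatorname{pos}(\dot s_ip)\in\{w,s_iw\}$, and it equals $s_iw$ if $\ell(s_iw)<\ell(w)$. This is the usual statement for $B_-$, multiplied on the right by the longest element.

**Levi decomposition.** Let $X_i$ be the root subgroup of $-\alpha_i$, and $U_i$ the product of the other negative root subgroups. Then $N_-=U_iX_i=X_iU_i$. The group $U_i$ is normalized by $\varphi_i(SL_2)$, and it meets the parabolic subgroup $\langle B_+,\varphi_i(SL_2)\rangle$ trivially.

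### Step 1. The normal form

**Lemma 1.** *Every Miura oper has a unique representative $(A,B_+)$. The connections that occur are exactly*
$$A(g)=\varphi_1\begin{pmatrix}g_1&\Lambda_1\\0&g_1^{-1}\end{pmatrix}\cdots\varphi_r\begin{pmatrix}g_r&\Lambda_r\\0&g_r^{-1}\end{pmatrix},\qquad g\in(K^\times)^r,$$
*and $A(g)$ determines $g$.*

*Proof.* Given $(A,pB_+)$, write $A=n'\dot s_1\cdots\dot s_rn$ with $n,n'\in N_-$. Form the chain
$$p_{r+1}=np,\qquad p_i=\dot s_ip_{i+1}\quad(i=r,\dots,1).$$
Both ends have position $w=\operatorname{pos}(p)$, because $n'p_1=Ap\in p^\sigma B_+$ and $\sigma$ preserves every Bruhat cell.

Suppose the position changes at the steps $i_1<\dots<i_k$, with $k\geq1$. Then $s_{i_1}\cdots s_{i_k}w=w$. This is impossible, since $s_{i_1}\cdots s_{i_k}$ sends $\omega_{i_1}$ to $\omega_{i_1}-\alpha_{i_1}$. So the position never changes. Hence $\ell(s_iw)>\ell(w)$ for every $i$, which means $w=1$.

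We may therefore choose the representative with $p=1$, so that $A\in B_+$. It is unique because $N_-\cap B_+=1$. All members of its chain have position $1$, say $p_i\in n_iB_+$ with $n_i\in N_-$. Here $n_{r+1}=n$ and $n_1=n'^{-1}$. So $A$ is a telescoping product:
$$A=b_1\cdots b_r,\qquad b_i=n_i^{-1}\dot s_in_{i+1}\in B_+\cap N_-\dot s_iN_-.$$

By the Levi decomposition, $N_-\dot s_iN_-=U_i\cdot X_i\dot s_iX_i$. Multiplying $2\times2$ matrices shows that $X_i\dot s_iX_i$ consists of all $\varphi_i(m)$ where $m$ has upper right entry $\Lambda_i$. Write $b_i=u\,\varphi_i(m)$ accordingly. Then $u\in U_i\cap\langle B_+,\varphi_i(SL_2)\rangle=1$, so $m$ is upper triangular. Thus $A=A(g)$ for some $g$. The image $\prod_i g_i^{\check\alpha_i}$ of $A(g)$ in $B_+/N_+$ determines $g$, as $G$ is simply connected.

Conversely, the $i$th factor of any $A(g)$ lies in $N_-\dot s_iN_-$, and
$$\dot s_1\cdots\dot s_{i-1}\,X_iU_i\,\dot s_i\subset N_-\dot s_1\cdots\dot s_iN_-.$$
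Indeed, $U_i$ moves to the right, and $X_i$ moves to the left because the root $s_1\cdots s_{i-1}(-\alpha_i)$ has $\alpha_i$-coefficient $-1$. By induction, $A(g)\in N_-\dot s_1\cdots\dot s_rN_-$. ∎

### Step 2. Condition (MP) is the $QQ$-system over $K$

**Lemma 2.** *Let $y$ be a tuple of monic polynomials. The connection $A(g)$ satisfies* (MP) *for some $v\in\prod_iy_i^{\check\alpha_i}\cdot N_+$ if and only if $g_i=\zeta_iy_i^\sigma/y_i$ for all $i$ and* (QQ) *has a solution $u\in K^r$.*

*Proof.* On $E_i$, the element $\varphi_i(m)$ acts by $m$. For $j\ne i$, the generator $e_j$ acts by zero and $t^{\check\alpha_j}$ acts by $\operatorname{diag}(1,t^{-a_{ji}})$. So $A(g)$, $v$ and $Z$ act, respectively, by
$$\begin{pmatrix}g_i&\Lambda_ig_{>i}\\0&g_{<i}g_{>i}/g_i\end{pmatrix},\qquad\begin{pmatrix}y_i&-u_i\\0&y_{<i}y_{>i}/y_i\end{pmatrix},\qquad\begin{pmatrix}\zeta_i&0\\0&\zeta_{<i}\zeta_{>i}/\zeta_i\end{pmatrix},$$
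where the middle matrix defines $u_i\in K$. Every $u\in K^r$ occurs: take $v=\prod_jy_j^{\check\alpha_j}\prod_j\exp(-u_je_j/y_j)$.

Compare $A(g)v$ with $v^\sigma Z$ on all the $E_i$. The diagonal entries agree exactly when $g_iy_i=\zeta_iy_i^\sigma$ for all $i$. Given this, the upper right entries agree exactly when
$$-\zeta_i\,y_i^\sigma u_i/y_i+\zeta_{>i}F_i/y_i=-\zeta_{>i}\,\xi_i\,u_i^\sigma.$$
Multiplying by $y_i/\zeta_{>i}$ gives (QQ). ∎

### Step 3. One scalar equation

**Lemma 3.** *Let $a,b\in\mathbb C^\times$ with $a/b\notin q^{\mathbb Z}$. Let $y,F$ be polynomials, with $y$ monic and $y(0)\ne0$. Put $Du=a\,y^\sigma u-b\,yu^\sigma$.*

**(i)** *The equation $Du=F$ has at most one polynomial solution. If it has one, then*
$$y(z)\quad\text{divides}\quad a\,y(qz)F(z/q)+b\,y(z/q)F(z).\tag{$*$}$$

**(ii)** *If no two zeros of $y$ have ratio $q$, then $(*)$ implies that a polynomial solution exists.*

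**(iii)** *If no two zeros of $y$ have ratio $q^n$ with $n\ge2$, then every rational solution is a polynomial.*

*Proof.* Let $m=\deg y$, and consider the $\mathbb C$-linear maps
$$\mathbb C[z]\xrightarrow{\ D\ }\mathbb C[z]\xrightarrow{\ R\ }\mathbb C[z]/(y),\qquad Rf=a\,y(qz)f(z/q)+b\,y(z/q)f(z).$$
Condition $(*)$ says that $RF=0$.

(i) The polynomial $Dz^d$ has degree $d+m$, with leading coefficient $aq^m-bq^d\ne0$. So $D$ is injective and its image has codimension $m$. Modulo $y$ we have
$$(Du)(z)\equiv a\,y(qz)u(z),\qquad(Du)(z/q)\equiv-b\,y(z/q)u(z).$$
Hence $RD=0$.

(ii) By hypothesis $y(qz)y(z/q)$ is a unit modulo $y$. Since $R(yh^\sigma)=a\,y(qz)y(z/q)\,h$ for every polynomial $h$, the map $R$ is onto. Thus $\operatorname{im}D\subset\ker R$ and both have codimension $m$, so they are equal.

(iii) Let $u\in K$ satisfy $Du=F$. A pole of $u$ at $0$ of order $k$ would give a pole of $Du$, because $(a-bq^{-k})y(0)\neq0$.

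Suppose $u$ has poles in some $q^{\mathbb Z}$-orbit in $\mathbb C^\times$. Let $x$ be the first of them and $q^nx$, with $n\ge0$, the last. At $x/q$ the function $u^\sigma$ has a pole and $u$ does not, so $y(x/q)=0$. At $q^nx$ the function $u$ has a pole and $u^\sigma$ does not, so $y(q^{n+1}x)=0$. These zeros have ratio $q^{n+2}$, a contradiction. ∎

### Proof of the theorem

By Lemmas 1 and 2, the opers in set 1 are the $A(g)$ with $g_i=\zeta_iy_i^\sigma/y_i$, where $y$ is nondegenerate and (QQ) has a rational solution $u$. The oper determines $g$. It therefore determines $y$, since $\sigma$-invariant functions are constant and the $y_i$ are monic.

Fix a nondegenerate $y$, and apply Lemma 3 to $(a,b,y,F)=(\tilde\xi_i,\xi_i,y_i,F_i)$ for each $i$. The hypotheses of (ii) and (iii) hold by (N2). Hence
$$\text{(QQ) has a rational solution}\iff\text{it has a unique polynomial solution}\iff(*)\text{ holds for all } i.$$
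The zeros of $y_i$ are simple, so $(*)$ can be tested by evaluating at them. The resulting equations are (BA) with denominators cleared, and these denominators are nonzero by (N1) and (N2). So all three sets are parametrized by the same tuples $y$. ∎

## 3. Remarks on the hypotheses

This section is not used in the proof. It checks that no generality has been lost.

### 3.1. Agreement with the original definitions

Definitions 4.4, 4.6 and 4.7 of [FKSZ] impose (N1) on the zeros and poles of the $y_i$. They also ask each auxiliary $SL_2$-oper to be nondegenerate. By definition, this means that $y_i$ is a polynomial whose zeros are $q$-distinct from those of a constant multiple of $F_i$. That last condition is already part of (N1). Multiplying $v$ on the right by a constant element of $H$ makes the $y_i$ monic.

The nondegeneracy condition for (QQ) in [FKSZ, §6.1] prints "$Q^j_+$ and $Q^j_-$" where $Q^i_+$ and $Q^j_+$ are meant. Sections 5.1 and 7.2 of that paper confirm that no separate condition is imposed on $Q_-$.

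Equivalence under $N_-$ is the convention of [FKSZ, §8.2]. Allowing gauge transformations in $B_-$ gives the same classes. A transformation $h$ between two normal forms lies in $B_-\cap B_+=H$. It must preserve $N_-\dot s_1\cdots\dot s_rN_-$, which forces $h^\sigma=c(h)$. If $c^d=1$, then $h(q^dz)=h(z)$. So $h$ is constant and does not change $g$.

### 3.2. Condition (N2) cannot be dropped

Take $G=SL_2$, $q=2$, $\zeta=3$, and $\Lambda$ monic of degree one. Then (QQ) reads
$$3\,y(2z)u(z)-\tfrac13\,y(z)u(2z)=\Lambda(z).$$
By the degree count in Lemma 3, a polynomial solution has $\deg y\le1$. Comparing coefficients gives exactly one solution with $\deg y=0$ and one with $\deg y=1$.

**Two zeros in one orbit.** The equation holds for
$$y=(z-1)(z-4),\qquad u=\frac6{71(z-2)},\qquad\Lambda=z-\frac{32}{71}.$$
By Lemma 2, this gives a $Z$-twisted Miura–Plücker oper satisfying (N1). It comes from no polynomial solution of (QQ), since $\deg y=2$. Each of the finitely many polynomial solutions satisfying (N1) gives a further such oper. So under (N1) alone, sets 1 and 2 have different cardinalities.

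**A repeated zero.** For $y=(z-1)^2$ and $\Lambda=z-\frac{19}{37}$, condition (N1) holds and both sides of (BA) equal $36$. Again (QQ) has no polynomial solution, since $\deg y=2$.

### 3.3. What holds without (N2)

Assume only (N1) and $y_i(0)\ne0$. By Lemmas 1, 2 and 3(i), polynomial solutions of (QQ) still inject into the $Z$-twisted Miura–Plücker opers.

They also remain in bijection with solutions of the Bethe equations in the form $(*)$. This form counts multiplicities, and it agrees with (BA) when the zeros are simple. By Lemma 3, it suffices to show that $(*)$ excludes two zeros of $y_i$ with ratio $q$.

If such zeros existed, we could choose $x$ with $y_i(x/q)=y_i(x)=0$ and $y_i(qx)\ne0$. Evaluating $(*)$ at $x$ would give $F_i(x/q)=0$, contrary to (N1).
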